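\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\ve}{\vec\varepsilon}
\newcommand{\ecc}{\mathsf e}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tin}{t_{\rm in}}
\newcommand{\tf}{t_{\rm f}}

\title{Bound pairs of solitons for the three dimensional\\ gravitational Hartree equation}
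\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct solutions of the three dimensional gravitational Hartree equation in which two ground states of arbitrary masses revolve around each other along Kepler ellipses. An ellipse of size $L$ is followed for a time $e^{cL}$, whereas the longest time known was of order $L^2$. If the ellipse is allowed to expand like $(\log t)^{1+o(1)}$, the pair can remain bound forever. The solution which achieves this is non dispersive, and the rest of it is an arbitrarily small train of escaping solitons.
\end{abstract}

\section{Introduction}

\subsection{Setting of the problem}

This paper is about gravitationally bound solitary waves of the Hartree equation
\begin{equation}\label{hartree}
i\partial_tu+\Delta u-\phi_{|u|^2}u=0,\qquad \phi_f=-\frac1{4\pi|x|}\star f,\qquad (t,x)\in\R\times\R^3 .
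\end{equation}
Every datum in $H^1$ launches a unique global solution \cite{Caz}. Its mass $\int|u|^2$ and its energy
$$\cH(u)=\int|\nabla u|^2+\frac12\int\phi_{|u|^2}|u|^2$$
are constant in time, and together they bound its $H^1$ norm.

Let $Q$ be the positive radial solution of $\Delta Q-\phi_{Q^2}Q=Q$, see \cite{Lieb}. The ground state of mass $m>0$ and its frequency are
$$Q_m(x)=\omega(m)\,Q\big(\sqrt{\omega(m)}\,x\big),\qquad \omega(m)=m^2\|Q\|_{L^2}^{-4}.$$
Given $(\alpha_j,\beta_j,\gamma_j)\in\R^3\times\R^3\times\R$, we write
$$g_jf(x)=e^{i\gamma_j+i\beta_j\cdot(x-\alpha_j)}f(x-\alpha_j).$$
Distant solitons $g_jQ_{m_j}$ attract each other like point masses; see \cite{FTY} for the point particle limit on finite time intervals. For two of them, the relative variables $\alpha=\alpha_2-\alpha_1$ and $\beta=\beta_2-\beta_1$ obey at main order the Kepler system
\begin{equation}\label{kepler}
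\dot\alpha=2\beta,\qquad \dot\beta=-G\frac{\alpha}{|\alpha|^3},\qquad G=\frac{m_1+m_2}{4\pi},
\end{equation}
whose first integrals include $E=|\beta|^2-G/|\alpha|$ and $\alpha\times\beta$.

Krieger, Martel and Rapha\"el \cite{KMR} proved that the orbits of \eqref{kepler} with $E>0$, and those with $E=0$ when $m_1=m_2$, are realized as $t\to+\infty$ by solutions of \eqref{hartree}. Wu \cite{Wu1} extended this to any number of solitons. In these works all distances grow like a power of $t$. The bound case $E<0$ is singled out in \cite{KMR} as an important open problem, with the expectation that dispersion destroys elliptic motion. In the same spirit, Fr\"ohlich and Lenzmann \cite{FL}, discussing short range forces, expected a bound pair to collapse into one soliton.

The only result on $E<0$ that we know of is due to Wu \cite{Wu2}: well prepared data follow an ellipse of size $L$ for a time of order $L^2$, that is for about $L^{1/2}$ revolutions. The approximate solution of \cite{Wu2} is already exponentially accurate. However, the remainder is estimated there, as in \cite{KMR,Wu1}, by a localized energy. The relative rate of change of such a functional is only polynomially small in $L$, so that it cannot reach beyond polynomial times.

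\subsection{Statement of the results}

We fix two masses $m_1,m_2>0$ and an eccentricity $\ecc\in[0,1)$.

\begin{Definition}[Elliptic states]
For $L>0$, let $\cK_L$ be the set of $(\alpha,\beta)$ such that
$$E=-\frac G{2L},\qquad \alpha\times\beta=\sqrt{GL(1-\ecc^2)/2}\;\vec e_3 .$$
It is the union of the horizontal, counterclockwise orbits of \eqref{kepler} with semi-major axis $L$ and eccentricity $\ecc$. The scaling $(\alpha,\beta)\mapsto(\alpha/L,\sqrt L\beta)$ maps $\cK_L$ onto $\cK_1$.
\end{Definition}

\begin{Thm}[Elliptic motion for exponentially long times]\label{thm1}
There exist $c,C,L_0>0$ such that the following holds for $L\ge L_0$. Let $(\alpha_j^0,\beta_j^0,\gamma_j^0)_{j=1,2}$ satisfy $(\alpha^0,\beta^0)\in\cK_L$ and $m_1\beta_1^0+m_2\beta_2^0=0$. Then there is $R^0\in H^1$, with $\|R^0-\sum_jg_j^0Q_{m_j}\|_{H^1}\le CL^{-2}$, which has the following property. If $u$ solves \eqref{hartree} and
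$$\|u(0)-R^0\|_{H^1}\le\delta,\qquad e^{-cL}\le\delta\le L^{-3/2},$$
then there are $C^1$ parameters $(\alpha_j,\beta_j,\gamma_j)(t)$ such that, for all $|t|\le c/\delta$,
\begin{gather*}
\Big\|u(t)-\sum_{j=1}^2g_j(t)Q_{m_j}\Big\|_{H^1}^2+\Big|E(t)+\frac G{2L}\Big|+\frac1L\big|(\alpha\times\beta)(t)-\alpha^0\times\beta^0\big|\le C(\delta+L^{-2}),\\
|\dot\alpha-2\beta|+\Big|\dot\beta+G\frac\alpha{|\alpha|^3}\Big|\le CL^{-3}.
\end{gather*}
In particular, an open set of data gives elliptic motion for $|t|\le ce^{cL}$.
\end{Thm}

The second result concerns infinite time. We set
$$L(t)=\log t\,(\log\log t)^{2a},$$
where $a$ is a large absolute constant.

\begin{Thm}[A pair which is bound for all time]\label{thm2}
Let $\eta>0$. There exist masses $(m_j)_{j\ge3}$ with $\sum_{j\ge3}\|Q_{m_j}\|_{H^1}\le\eta$, an $H^1$ solution $u$ of \eqref{hartree}, and locally Lipschitz parameters $(\alpha_j,\beta_j,\gamma_j)_{j\ge1}$ on some $[T_0,+\infty)$, with $|\beta_j|\le1$, such that
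\begin{equation}\label{pure}
\lim_{t\to+\infty}\Big\|u(t)-\sum_{j=1}^\infty g_j(t)Q_{m_j}\Big\|_{H^1}=0
\end{equation}
and the following holds.
\begin{enumerate}
\item The first two solitons stay bound: for every $t\ge T_0$,
$$\dist\Big(\big(\alpha(t)/L(t),\sqrt{L(t)}\,\beta(t)\big),\cK_1\Big)\le\eta .$$
\item They follow the Kepler law: $\dot\alpha=2\beta+O(t^{-3/2})$ almost everywhere, and $\dot\beta=-G\alpha/|\alpha|^3+o(|\alpha|^{-2})$ outside a set of times of density zero.
\item The other solitons escape: $\alpha_j(t)/t$ tends to $0$ for $j=1,2$, and to distinct nonzero limits for $j\ge3$.
\end{enumerate}
\end{Thm}

\noindent{\it Comments on the results.}
\smallskip

{\it 1. The trapped regime.} For small $\eta$, the pair in Theorem \ref{thm2} has negative two body energy at all times $t\geq T_0$ and never merges. By time $t$ it has made $t(\log t)^{-3/2+o(1)}$ revolutions, and by \eqref{pure} nothing is radiated as $t\to+\infty$. The ellipse has to vary in a statement of this kind: no solution converges to a sum of two ground states along a fixed ellipse, see Remark \ref{rk}.

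\smallskip
{\it 2. What is not proved.} We do not decide whether a solution can stay merely \emph{close} to two solitons at a \emph{bounded} distance forever. This form of the problem of \cite{KMR} remains open. Theorem \ref{thm1} shows that any mechanism of destruction acts at an exponentially small rate on well prepared data. Heuristically, when $m_1\ne m_2$, some harmonic $(l+1)\omega(m_1)-l\omega(m_2)$, $l\in\mathbb Z$, lies in the continuous spectrum and is forced with amplitude $e^{-CL}$. This suggests that $e^{cL}$ is the true time scale for a fixed ellipse, and that $L(t)$ is optimal up to the factor in $\log\log t$. We prove neither statement.

\smallskip
{\it 3. Connection to existing literature.} In \cite{Wu2} the solution is compared with one fixed Kepler orbit. In Theorem \ref{thm1} the phases, the position on the ellipse and the direction of its axis are modulated, since tidal corrections accumulate over long times. For one soliton in an external potential, Bambusi and Maspero \cite{BM} reached arbitrary polynomial times by dispersive estimates, under spectral assumptions. We use no dispersive estimate and no information on internal modes. Infinite trains of fast solitons were built for local nonlinearities in \cite{LLT}. Here the small solitons have an active role: their gravitational pull widens the orbit.

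\smallskip
{\it 4. More solitons.} Both theorems follow from Proposition \ref{uniform}, which reduces \eqref{hartree} to an ordinary differential system for exponentially long times. It applies to any number of solitons and to any motion with bounded velocities during which they stay far apart.

\medskip
The proof has three steps.
\begin{itemize}
\item An almost invariant manifold. We follow the finite dimensional reduction of \cite{KMR}, with a spatial cutoff and a frequency shift as in \cite{Wu2}. We replace the multipole expansion by an iteration on shrinking complex domains, in the manner of Neishtadt \cite{Nei}.
\item An adiabatic invariant for the remainder $\e$. This is the main point. In place of a localized energy we use $\|\e\|_{L^2}^2$ plus a quadratic correction concentrated on the solitons. The $L^2$ norm is the same in the frames of all the solitons, so no cutoff between them is needed. The resulting quantity is the number of Bogoliubov quasiparticles. The correction comes from a Riccati equation of the type satisfied by pair excitation kernels in the Bose gas \cite{GMM,GMS}. We solve it with exponential accuracy, as is done for spectral projections in linear adiabatic theory \cite{Nen}.
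\item Steering. Long before an ellipse of size $L$ expires, four small solitons fly by and move the pair to an ellipse of size $(1+\eta)L$. Their masses are summable over all generations. They are aimed by a Brouwer argument (compare \cite{CMM}), and the solution is obtained by compactness as in \cite{Me,MM,KMR}.
\end{itemize}

\section{Construction of the approximate solution}\label{sec2}

\subsection{Derivation of the coupled equations}

We identify $\C$ with $\R^2$ and denote by $J$ the multiplication by $i$. We write $f\cdot g=\mathrm{Re}(f\bar g)$, $(f,g)=\int f\cdot g$ and $\|f\|=\|f\|_{L^2}$. Then \eqref{hartree} reads
$$\partial_tu=N(u):=-J(-\Delta u+\phi_{u\cdot u}u).$$
Hardy's inequality gives
\begin{equation}\label{hardy}
\|\phi_{f\cdot g}\|_{L^\infty}\le\|f\|\,\|\nabla g\|,\qquad \|\phi_f\,g\|\le\|f\|_{L^1}\|\nabla g\|.
\end{equation}

We use the following known facts. The function $Q$ is smooth and decays exponentially with all its derivatives. The operators $L_-=-\Delta+\omega(m)+\phi_{Q_m^2}$ and $L_+f=L_-f+2\phi_{Q_mf}Q_m$ satisfy \cite{Len}
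\begin{equation}\label{kernel}
\ker L_+=\operatorname{span}\nabla Q_m,\qquad\ker L_-=\R Q_m .
\end{equation}
Moreover \cite[Appendix B]{KMR}, for real $f\in H^1$,
\begin{equation}\label{coer}
(L_+f,f)\ge c\|f\|_{H^1}^2\ \text{ if }f\perp Q_m,\,yQ_m,\qquad
(L_-f,f)\ge c\|f\|_{H^1}^2\ \text{ if }f\perp\partial_mQ_m,\,\nabla Q_m .
\end{equation}
Differentiation in $m$ gives $L_+\partial_mQ_m=-\omega'(m)Q_m$ and $(\partial_mQ_m,Q_m)=\frac12$.

\medskip
{\bf Constants.} Let $\mu\in(0,\frac12]$, $n\le1/\mu$ and $\bar m_1,\dots,\bar m_n\in[\mu,1/\mu]$. Put $Q_j=Q_{\bar m_j}$. In Sections \ref{sec2} and \ref{sec3} and in the Appendix, the constants $C$, $1/c$ and those implied by $O(\cdot)$ are \emph{bounded by an absolute power of $1/\mu$}. By scaling, this is true of all the bounds on $Q_j$, $L_\pm$ quoted above. This bookkeeping is needed only for Theorem \ref{thm2}.

We use the weight $\Omega(y)=e^{\nu\langle y\rangle}$, where $\nu$ is a large absolute power of $\mu$. The smallness conditions on $\nu$ will involve only the $Q_j$. The minimal distance $D$ is then assumed to satisfy $D\ge C$. In particular, factors $C$ and powers of $D$ are absorbed in $e^{-cD}$.

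\medskip
For time dependent parameters, a direct computation gives
\begin{equation}\label{frame}
(i\partial_t+\Delta)g_jf=g_j\Big[i\partial_tf+\Delta f-i(\dot\alpha_j-2\beta_j)\cdot\nabla f-\big(\dot\gamma_j-\beta_j\cdot\dot\alpha_j+|\beta_j|^2+\dot\beta_j\cdot y\big)f\Big].
\end{equation}

\begin{remark}\label{rk}
Suppose that $u(t)-\sum_{j=1}^2g_j(t)Q_{m_j}\to0$ in $H^1$, where $(\alpha_j,\beta_j)$ is a periodic elliptic solution of the two body problem. Translating time by multiples of the period and extracting a limit, we get an exact solution $\sum_jg_j(t)Q_{m_j}$, with the same $(\alpha_j,\beta_j)$ and new phases. The two terms are linearly independent, so the phases are $C^1$. By \eqref{frame}, $V_1g_1Q_{m_1}+V_2g_2Q_{m_2}=0$ for some real continuous functions $V_j(x)=\dot\beta_j\cdot x+O(1)$. Since $\beta_1\ne\beta_2$, the quotient of the two solitons is non real on a dense set. Hence $V_1=0$, which contradicts $\dot\beta_1\ne0$.
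\end{remark}

The profiles will depend on $p=(\alpha_j,\beta_j,m_j)_{j\le n}$. Let $\cP$ be the set of real $p$ with
$$|\alpha_j-\alpha_l|\ge D\quad(j\ne l),\qquad|\beta_j|\le1,\qquad m_j=\bar m_j .$$
For $0<s\le1$, let $\cP_s$ be the set of complex $p'$ such that, for some $p\in\cP$ and all $j$,
$$|\alpha_j'-\alpha_j|<sD/100,\qquad|\beta'_j-\beta_j|<s,\qquad|m_j'-\bar m_j|<s/D .$$
For complex $p$, functions take values in $\C^2$, and $J$, $f\cdot g$, $(f,g)$ are extended by complex (bi)linearity.

Let $\chi$ be a smooth cutoff equal to $1$ for $|y|\le D/20$ and to $0$ for $|y|\ge D/10$. Set $\Phi_{jj}[f]=\phi_f$ and, for $j\ne l$,
$$\Phi_{jl}[f](y)=-\int\frac{\chi(y)\chi(z)f(z)}{4\pi|y-z+\alpha_j-\alpha_l|}\,dz .$$
In such denominators $|\zeta|$ means $(\zeta\cdot\zeta)^{1/2}$. On $\cP_1$ we have $\mathrm{Re}\,\zeta\cdot\zeta\ge D^2/2$, so the kernel is holomorphic in $p$ and bounded by $1/D$.

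We look for solutions close to $\sum g_jW_j(p)$, with $\dot\alpha_j=2\beta_j$, $\dot\beta_j=b_j(p)$, $\dot m_j=0$ and $\dot\gamma_j=\omega_j(p)+|\beta_j|^2$. By \eqref{frame}, this leads to the system $JXW_j=(-\Delta+U_j)W_j$, where
$$X=\sum_j\big(2\beta_j\cdot\partial_{\alpha_j}+b_j\cdot\partial_{\beta_j}\big),\qquad U_j=\omega_j+\chi\,b_j\cdot y+\sum_{l=1}^n\Phi_{jl}[W_l\cdot W_l].$$

\subsection{The iteration argument}

For a holomorphic map $w$ from $\cP_s$ to a Banach space, let $|w|_s$ be the supremum of its norm. Cauchy's estimate gives
\begin{equation}\label{cauchy}
|Xw|_{s'}\le\frac{C}{s-s'}\Big(\frac1D+|b|_s\Big)|w|_s,\qquad s'<s .
\end{equation}

\begin{Lemma}\label{iter}
Let $\frac14\le s_0\le1$ and $0<r\le1$. Suppose that, for each $s\le s_0$, $\cT$ sends holomorphic maps $w$ on $\cP_s$ with $|w|_s\le r$ to holomorphic maps on $\cP_s$, that it commutes with restriction, and that
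\begin{equation}\label{lip}
|\cT w-\cT\tilde w|_{s'}\le\Big(\frac18+\frac C{(s-s')D}\Big)|w-\tilde w|_s .
\end{equation}
(i) If $|\cT0|_{s_0}\le r/2$, some iterate $w$ of $0$ satisfies $|w|_{3s_0/4}\le2|\cT0|_{s_0}$ and $|\cT w-w|_{3s_0/4}\le e^{-cD}$.\\
(ii) If $|w|_{s_0},|\tilde w|_{s_0}\le r$ and $|\cT w-w|_{s_0},|\cT\tilde w-\tilde w|_{s_0}\le\varsigma$, then $|w-\tilde w|_{3s_0/4}\le3\varsigma+e^{-cD}$.
\end{Lemma}

\begin{proof}
With $C$ as in \eqref{lip}, let $s_l=s_0-8Cl/D$. From $\cP_{s_l}$ to $\cP_{s_{l+1}}$ the Lipschitz constant is $\frac14$. By induction, the iterates $w_l=\cT^l0$ satisfy $|w_{l+1}-w_l|_{s_l}\le4^{-l}|\cT0|_{s_0}$ and stay in the ball of radius $2|\cT0|_{s_0}$. In case (ii), $|w-\tilde w|_{s_{l+1}}\le\frac14|w-\tilde w|_{s_l}+2\varsigma$. In both cases we stop at $l=\lfloor s_0D/(32C)\rfloor$.
\end{proof}

\begin{Prop}[Profiles]\label{profiles}
There exist $W_j,\omega_j,b_j$, holomorphic on $\cP_{1/2}$, real for real $p$ and invariant under a common translation of the $\alpha_l$, such that
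\begin{gather}
\big\|\Omega^2\big(JXW_j-(-\Delta+U_j)W_j\big)\big\|\le e^{-cD},\label{P1}\\
\big\|\Omega^2\big(W_j-Q_j-(m_j-\bar m_j)\partial_mQ_j\big)\big\|_{H^2}+|b_j|\le CD^{-2},\qquad|\omega_j-\omega(\bar m_j)|\le CD^{-1},\label{P2}\\
|(W_j,W_j)-m_j|+|(yW_j,W_j)|+|(\nabla W_j,JW_j)|\le e^{-cD}.\label{P3}
\end{gather}
For real $p$,
\begin{equation}\label{P4}
b_j=\sum_{l\ne j}\Big[\frac{m_l}{4\pi}\frac{\alpha_l-\alpha_j}{|\alpha_l-\alpha_j|^3}+O\big(|\alpha_l-\alpha_j|^{-3}\big)\Big]+O(e^{-cD}).
\end{equation}
\end{Prop}

\begin{proof}
{\bf Step 1.} The fixed point problem. We write
\begin{align*}
W_j&=Q_j+(m_j-\bar m_j)\partial_mQ_j+w_j,\\
\omega_j&=\omega(\bar m_j)+(m_j-\bar m_j)\omega'(\bar m_j)+\sum_{l\ne j}\frac{\bar m_l}{4\pi|\alpha_j-\alpha_l|}+\tilde\omega_j,
\end{align*}
and add a scalar unknown $\theta_j$. We consider the system
\begin{equation}\label{system}
\begin{gathered}
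(-\Delta+U_j)W_j+\theta_jJW_j=JXw_j,\\
(W_j,W_j)=m_j,\qquad(yW_j,W_j)=0,\qquad(W_j,JQ_j)=0 .
\end{gathered}
\end{equation}
Note that $Xw_j=XW_j$. The unknown is $\mathbf w=(w_j,\tilde\omega_j,b_j,\theta_j)_j\in(\Omega^{-2}H^2\times\C^5)^n$. The system has the form $\mathbf L\mathbf w+\mathbf G(p,\mathbf w)=(JXw_j,0,0,0)_j$ in $(\Omega^{-2}L^2\times\C^5)^n$, where
$$(\mathbf L\mathbf w)_j=\Big(\diag(L_+,L_-)w_j+(\tilde\omega_j+b_j\cdot y+\theta_jJ)Q_j,\ 2(w_j,Q_j),\ 2(w_j,yQ_j),\ (w_j,JQ_j)\Big).$$

Without weights, $\mathbf L$ is Fredholm of index zero. Let $\mathbf L\mathbf w=0$. Pairing with $\nabla Q_j$ and $JQ_j$ gives $b_j=0$ and $\theta_j=0$. By \eqref{kernel}, $w_j$ is then the sum of $\tilde\omega_j\,\partial_mQ_j/\omega'(\bar m_j)$ and a combination of $\nabla Q_j$ and $JQ_j$. The three constraints give $\tilde\omega_j=0$ and $w_j=0$. So $\mathbf L$ is invertible, and $\|\mathbf L^{-1}\|\le C$ by scaling. Conjugation by $\Omega^2$ changes $\mathbf L$ by $O(\nu)$, so the same bound holds in the weighted spaces when $\nu$ is small.

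The map $\mathbf G$ is holomorphic in $p$ and polynomial in $\mathbf w$. At $\mathbf w=0$ we have
$$\Phi_{jl}[W_l\cdot W_l]+\frac{\bar m_l}{4\pi|\alpha_j-\alpha_l|}=O(\langle y\rangle D^{-2}),\qquad j\neq l,$$
and the other terms are at least quadratic in $m_j-\bar m_j$. Hence $\mathbf G(p,0)=O(D^{-2})$. On the ball of radius $r=D^{-3/2}$, $\mathbf G(p,\cdot)$ has Lipschitz constant $O(D^{-1/2})$ by \eqref{hardy}. The largest contribution comes from $\chi\,b_j\cdot y\,w_j$, where $|\chi y|\le D$.

By \eqref{cauchy}, the map $\cT\mathbf w=\mathbf L^{-1}\big((JXw_j,0,0,0)_j-\mathbf G(p,\mathbf w)\big)$ satisfies \eqref{lip}. The dependence of $X$ on $b$ contributes at most $Cr/(s-s')$ to the Lipschitz constant. Lemma \ref{iter}(i) gives $\mathbf w=O(D^{-2})$ solving \eqref{system} on $\cP_{3/4}$ up to $e^{-cD}$. The iteration preserves reality and translation invariance.

{\bf Step 2.} Three identities. We shrink the domain slightly three times, ending on $\cP_{1/2}$. By \eqref{cauchy}, $X$ applied to an exponentially small quantity is exponentially small. Also $Xm_j=0$. We pair the first equation of \eqref{system} with $JW_j$, $JyW_j$ and $\nabla W_j$ in turn. Up to $O(e^{-cD})$, this gives
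\begin{gather*}
\theta_j(W_j,W_j)=\tfrac12X(W_j,W_j),\qquad(\nabla W_j,JW_j)=\tfrac12X(yW_j,W_j),\\
-\int\nabla U_j\,W_j\cdot W_j=X(\nabla W_j,JW_j).
\end{gather*}
So the three left hand sides are exponentially small, which proves \eqref{P1} and \eqref{P3}. In the last integral the self interaction vanishes by antisymmetry, and the region $\chi\ne1$ contributes $O(e^{-cD})$. Thus
$$m_jb_j=-\sum_{l\ne j}\int\nabla\Phi_{jl}[W_l\cdot W_l]\,W_j\cdot W_j+O(e^{-cD}),$$
and \eqref{P4} follows by expanding the kernel at $y=z=0$.
\end{proof}

In Section \ref{sec4} we shall need to discard very distant solitons.

\begin{Lemma}\label{discard}
Let $W_j'$ be the profiles built from the first $n'\le n$ masses, with parameters $\mu'\ge\mu$ and $D'\in[D/2,D]$. Let $p$ be real, with $|m_j-\bar m_j|\le D^{-3/2}$, $|\beta_j|\le1$ and $|\alpha_j-\alpha_l|\ge D$. Assume that $|\alpha_j-\alpha_l|\ge\rho\ge D^2$ whenever $j>n'$ and $l\ne j$. Then, at $p$,
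$$\|W_j-W_j'\|\le C/\rho+e^{-cD}\qquad(j\le n').$$
\end{Lemma}

\begin{proof}
Freeze the masses, and let the $(\alpha_j,\beta_j)$ vary in the complex neighborhood of $p$ of size $s=\frac14$. Complete the primed family by $W_j'=Q_{m_j}$, $\omega'_j=\omega(m_j)$, $b_j'=0$, $\theta_j'=0$ for $j>n'$. The interactions involving an index $j>n'$ are $O(1/\rho)$, and the change of cutoff costs $e^{-cD}$. The completed family thus defines $\mathbf w'=O(D^{-2})$ solving \eqref{system} up to $C/\rho+e^{-cD}$. Since $X$ does not differentiate in the masses, \eqref{lip} and Lemma \ref{iter}(ii) hold on these neighborhoods with the same proof.
\end{proof}

\subsection{Definition of the approximate solution}

From now on $q=(p,\gamma_1,\dots,\gamma_n)$ is real and $p\in\cP_{1/4}$. We set
$$R(q)=\sum_jR_j,\qquad R_j=g_jW_j(p),\qquad Y=X+\sum_j(\omega_j+|\beta_j|^2)\partial_{\gamma_j}.$$
By \eqref{P2} and Cauchy's estimate, $\|R\|_{H^2}+\|\partial_qR\|_{H^1}+\|\partial_q^2R\|\le C$.

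\begin{Prop}[Accuracy]\label{accuracy}
The error $\Psi=YR-N(R)$ satisfies $\|\Psi\|+\|\partial_q\Psi\|_{H^{-1}}\le e^{-cD}$. The matrix $(\partial_qR,J\partial_qR)$ has an inverse bounded by $C$.
\end{Prop}

\begin{proof}
By \eqref{frame}, $\Psi$ consists of three kinds of terms.
\begin{itemize}
\item The images under $g_j$ of the errors \eqref{P1}. Their $p$-derivatives are controlled by Cauchy's estimate. Differentiating $g_j$ costs a factor $y$ or one derivative.
\item The terms $\phi_{R_j\cdot R_l}R$ with $j\ne l$.
\item The terms produced by removing the cutoffs in $U_j$. Each contains a factor $(1-\chi)W_l$.
\end{itemize}
The last two kinds and their $q$-derivatives are $O(e^{-cD})$ in $L^2$, by \eqref{P2} and \eqref{hardy}.

Let $e$ run over the frame of vector fields $\partial_{\gamma_j}$, $\partial_{m_j}$, $\partial_{\beta_j}$, $\partial_{\alpha_j}+\beta_j\partial_{\gamma_j}$. Then
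\begin{equation}\label{tangent}
eR=\sum_lg_lZ_{e,l}(p),\qquad\|\Omega(Z_{e,l}-Z^0_{e,l})\|\le C/D,
\end{equation}
where $Z_{e,l}$ is holomorphic on $\cP_{1/2}$ (recall that $\mathbf w$ is defined on $\cP_{3/4}$). Here $Z^0_{e,l}=0$ for $l\ne j$, and $Z^0_{e,j}$ is respectively $JQ_j$, $\partial_mQ_j$, $JyQ_j$, $-\nabla Q_j$. In this frame the matrix is $O(1/D)$ close to an antisymmetric matrix made of $2\times2$ blocks, with entries $\pm\frac12$ and $\pm\frac12\bar m_j$.
\end{proof}

The error in \eqref{P4} is too large to be integrated over long times. We use instead corrected first integrals for the pair formed by the first two solitons. In $E$, the constant $G$ is computed with $\bar m_1,\bar m_2$. Let
$$F=\sum_{l\ge3}\big(|\alpha_l-\alpha_1|^{-2}+|\alpha_l-\alpha_2|^{-2}\big).$$

\begin{Lemma}[Invariants of the pair]\label{pair}
In the region $|\alpha|\le D^2$ there are functions of $q$,
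$$P=m_1\beta_1+m_2\beta_2+O(e^{-cD}),\qquad\cE=E+O(D^{-2}),\qquad\cA=\alpha\times\beta+O(D^{-2}),$$
such that $|\partial_qP|+|\partial_q\cE|+|\alpha|^{-1}|\partial_q\cA|\le C$ and
$$|YP|\le CF+e^{-cD},\qquad|Y\cE|\le CF(|\beta|+D^{-2})+e^{-cD},\qquad|Y\cA|\le CF|\alpha|+e^{-cD}.$$
\end{Lemma}

\begin{proof}
Let $v=R_1+R_2$, $\mathfrak j=\nabla v\cdot Jv$, $M=\|v\|^2$, $P=\int\mathfrak j$, $x_v=M^{-1}\int x|v|^2$ and $m_*=m_1m_2/(m_1+m_2)$. Define
$$m_*\cE=\cH(v)-\frac{|P|^2}M-\cH(Q_{m_1})-\cH(Q_{m_2}),\qquad m_*\cA=\int(x-x_v)\times\mathfrak j .$$
These quantities are translation invariant, so we may compute at $\alpha_1=0$. The expansions and the bounds on $\partial_q$ follow from \eqref{P2} and \eqref{P3}.

As in Proposition \ref{accuracy}, $Yv=N(v)-JVv+O_{L^2}(e^{-cD})$, where $V$ is the potential generated by $\sum_{l\ge3}(\chi|W_l|^2)(x-\alpha_l)$. The usual balance laws give, up to $O(e^{-cD})$,
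\begin{gather*}
YP=-\int\nabla V|v|^2,\qquad m_*Y\cE=-2\int\nabla V\cdot\Big(\mathfrak j-\frac PM|v|^2\Big),\\
m_*Y\cA=-\int(x-x_v)\times\nabla V|v|^2 .
\end{gather*}
Now $|\nabla V|\le C$ everywhere, and $|\nabla V|\le CF$ within distance $D/10$ of $\alpha_1$ or $\alpha_2$. Finally $\|\mathfrak j-\frac PM|v|^2\|_{L^1}\le C(|\beta|+D^{-2})$ by \eqref{P2}.
\end{proof}

\section{Control of the dynamics near the approximate solution}\label{sec3}

\subsection{The uniform estimate}

\begin{Prop}[Uniform estimate]\label{uniform}
Let $e^{-cD}\le\delta\le D^{-3/2}$, and let $I\ni t_0$ be an interval of length at most $c/\delta$. Let $v\in C(I,H^1)$ and $f\in C(I,L^2)$ satisfy
$$\partial_tv=N(v)+f,\qquad\|v\|_{H^1}\le1/\mu,\qquad\int_I\|f\|\,dt\le\delta .$$
Assume that $\|v(t_0)-R(q^0)\|\le\delta$ with $p^0\in\cP_{1/16}$. Then there is a $C^1$ path $q(t)$, defined as long as $t\in I$ and $p(t)\in\cP_{1/8}$, such that
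\begin{gather*}
\|v(t)-R(q(t))\|+|q(t_0)-q^0|+\max_j|m_j(t)-m_j^0|\le C\delta,\\
|\dot q-Y(q)|\le C(\delta^2+\|f\|).
\end{gather*}
The path depends continuously on $q^0$ and on $v\in C(I,L^2)$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $n=2$, let $\bar m_j$ be the given masses, and fix $\mu$ small. Let $D=(1-\ecc)L/2$ and $R^0=R(q^0)$. The conservation laws give $\|u\|_{H^1}\le1/\mu$, so Proposition \ref{uniform} applies with $f=0$. We may decrease $c$ so that the exponentially small errors of Section \ref{sec2} are at most $\delta^2$.

As long as $|t|\le c/\delta$, $p(t)\in\cP_{1/8}$ and $|\alpha|\le D^2$, we have $\int|\dot q-Y|\le C\delta$. Since $F=0$, Lemma \ref{pair} shows that $P$, $\cE$ and $\cA/|\alpha^0|$ vary by $O(\delta)$. (The bound on $\cE$ first gives $|\alpha|\le3L$.) This proves the estimates on $E$ and $\alpha\times\beta$. They imply $\frac32D\le|\alpha|\le3L$ and $|\beta_j|\le CL^{-1/2}$. The masses vary by $O(\delta)\ll1/D$. Hence the path exists for all $|t|\le c/\delta$. The differential equations follow from \eqref{P4}.

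Let $\e=u-R(q)$. Since $R$ is bounded in $H^2$, \eqref{hardy} gives
\begin{equation}\label{expand}
\cH(u)=\cH(R)+\|\nabla\e\|^2+O(\|\e\|).
\end{equation}
Moreover $\cH(u)=\cH(R^0)+O(\delta)$, and $Y\cH(R)=O(\|\Psi\|)$, so that $\cH(R(q(t)))=\cH(R^0)+O(\delta)$. Thus $\|\nabla\e\|^2\le C\delta$, and \eqref{P2} concludes the proof.
\end{proof}

We now prove Proposition \ref{uniform}.

\subsection{Control of the modulation parameters}

We use a symplectic decomposition, as in \cite{FGJS}, but relative to the corrected manifold. By Proposition \ref{accuracy} and the implicit function theorem, as long as $\|\e\|\le c$ there is a locally unique decomposition
\begin{equation}\label{orth}
v=R(q)+\e,\qquad(\e,J\partial_qR(q))=0 .
\end{equation}
It is $C^1$ in time and continuous in $v$, and $|q(t_0)-q^0|+\|\e(t_0)\|\le C\delta$. Note that $\|\e\|_{H^1}\le C$. Put
$$\Err=\|\e\|^2+\|f\|+e^{-cD}.$$
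We have $N'(R)=-JS$, where $S\e=-\Delta\e+\phi_{R\cdot R}\e+2\phi_{R\cdot\e}R$ is symmetric. By \eqref{hardy},
$$\|\phi_{\e\cdot\e}R+2\phi_{R\cdot\e}\e+\phi_{\e\cdot\e}\e\|\le C\|\e\|^2 .$$
Therefore
\begin{equation}\label{eqe}
\partial_t\e=-JS\e-(\dot q-Y)\cdot\partial_qR+O_{L^2}(\Err).
\end{equation}

Let $\partial$ be the derivative in one coordinate of $q$. Differentiating the definition of $\Psi$ gives
$$Y\partial R=-JS\partial R+\partial\Psi-(\partial Y)\cdot\partial_qR .$$
We differentiate $(\e,J\partial R)=0$ in time, and insert \eqref{eqe} and this identity. The two terms containing $S$ add up to $-(S\e,\partial R)+(\e,S\partial R)=0$. The term containing $\partial Y$ vanishes by \eqref{orth}. Also $|(\e,J\partial\Psi)|\le e^{-cD}$. What remains is
$$(\dot q-Y)\cdot\big[(\partial_qR,J\partial R)-(\e,J\partial_q\partial R)\big]=O(\Err).$$
By Proposition \ref{accuracy},
\begin{equation}\label{mod}
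|\dot q-Y|\le C\,\Err,\qquad\partial_t\e=-JS\e+O_{L^2}(\Err).
\end{equation}

\subsection{Control of $\e$ in $L^2$}

We look at $\e$ from each soliton, without any cutoff: let
$$\ve=(g_j^{-1}\e)_j\in\mathfrak h:=L^2(\R^3,\R^2)^n .$$
On $\mathfrak h$ we define the symmetric operators $\cL(p)=-\Delta+\diag(U_j)+B(p)$, where
\begin{equation}\label{defB}
(B\vec f)_j=2\sum_l\Phi_{jl}[W_l\cdot f_l]\,W_j+\lambda\sum_e(\vec f,JZ_e)\,JZ_{e,j}.
\end{equation}
Here $Z_e=(Z_{e,l})_l$ is given by \eqref{tangent}, and $\lambda\le C$ is fixed in the Appendix so as to make $\cL$ positive. By \eqref{orth}, the last sum vanishes when $\vec f=\ve$. For an operator $T$ on $\mathfrak h$, let $\|T\|_\Omega$ be the operator norm of $\Omega T\Omega$.

\begin{Lemma}[Adiabatic invariant]\label{invariant}
For real $p\in\cP_{1/4}$ there are symmetric operators $A(p)\ge c$ on $\mathfrak h$, of class $C^1$ in $p$ and uniformly bounded on $H^1$, such that $\|A-1\|_\Omega+\|\partial_pA\|_\Omega\le C$ and
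\begin{equation}\label{inv}
\big|((XA)\vec f,\vec f)-2(J\cL\vec f,A\vec f)\big|\le e^{-cD}\|\vec f\|^2\qquad\text{for all }\vec f\in H^1 .
\end{equation}
\end{Lemma}

The proof is given in the Appendix. We set
$$\cG=\|\e\|^2+((A-1)\ve,\ve).$$

{\bf Step 1.} Coercivity. The functions $\chi(x-\alpha_j)$ have disjoint supports, and $\Omega^{-1}(1-\chi)\le e^{-cD}$. Hence
$$\cG=(A\chi\ve,\chi\ve)+\int\Big(1-\sum_j\chi^2(x-\alpha_j)\Big)|\e|^2+O(e^{-cD}\|\e\|^2),$$
and so $c\|\e\|^2\le\cG\le C\|\e\|^2$.

{\bf Step 2.} Time derivative. We have $R\cdot\e=\sum_l(W_l\cdot\e_l)(x-\alpha_l)$, where $\e_l=g_l^{-1}\e$. By \eqref{hardy} and the decay of the $W_l$,
\begin{equation}\label{nonlocal}
2\phi_{R\cdot\e}R=\sum_jg_j(B\ve)_j+O_{L^2}(e^{-cD}\|\e\|).
\end{equation}
The Laplacian and real potentials do not change the $L^2$ norm. Thus \eqref{mod} gives
\begin{equation}\label{d1}
\frac d{dt}\|\e\|^2=-2(JB\ve,\ve)+O(\Err\,\|\e\|)=-2(J\cL\ve,\ve)+O(\Err\,\|\e\|).
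\end{equation}

Next we claim that
\begin{equation}\label{local}
\|\Omega^{-1}(\partial_t\ve+J\cL\ve)\|\le C\,\Err .
\end{equation}
To see this, write the equation of $\e_j$ by \eqref{frame} and \eqref{mod}. The terms containing $\dot q-Y$ involve $\e_j$, $\nabla\e_j$ and $y\e_j$. After multiplication by $\Omega^{-1}$ they are at most $C\,\Err\,\|\e\|_{H^1}$. The potential is $\omega_j+b_j\cdot y+\phi_{R\cdot R}(y+\alpha_j)$, which differs from $U_j$ by at most $e^{-cD}\Omega(y)$. In \eqref{nonlocal}, the terms attached to the other solitons are $O(e^{-cD})$ after multiplication by $\Omega^{-1}(x-\alpha_j)$. This proves \eqref{local}.

Since $(A-1)\ve$ belongs to $H^1$ and $\|\Omega(A-1)\ve\|\le C\|\e\|$, we may pair \eqref{local} with it. With \eqref{mod} we obtain
\begin{equation}\label{d2}
\frac d{dt}((A-1)\ve,\ve)=((XA)\ve,\ve)-2(J\cL\ve,(A-1)\ve)+O(\Err\,\|\e\|).
\end{equation}
Adding \eqref{d1} and \eqref{d2}, and using \eqref{inv}, we find
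\begin{equation}\label{dG}
\Big|\frac{d\cG}{dt}\Big|\le C\sqrt\cG\,\big(\cG+\|f\|+e^{-cD}\big).
\end{equation}

{\bf Step 3.} Conclusion. We choose the constant $c$ in Proposition \ref{uniform} so small that the exponential in \eqref{dG} is at most $\delta^2$. As long as $\sqrt\cG\le C'\delta$, integration of \eqref{dG} gives
$$\sqrt\cG\le C\delta+C(C'^2+1)\delta^2|I| .$$
With $C'=3C$ and $\delta|I|\le(C'^2+1)^{-1}$, this improves the bound. Hence $\|\e\|\le C\delta$. The other estimates follow from \eqref{mod} and $Ym_j=0$. Proposition \ref{uniform} is proved.\qed

\section{Construction of the eternal pair}\label{sec4}

We prove Theorem \ref{thm2}. It is convenient to build the solution near $t=-\infty$, so that the ellipse shrinks as time increases. The symmetry $u(t,x)\mapsto\bar u(-t,x_1,-x_2,x_3)$, which preserves $\cK_1$, then gives the theorem. In this section $\bar m_1,\bar m_2$ are the two given masses, and $C_*$ denotes constants depending only on them and on $\ecc$. It suffices to treat small $\eta$, and to prove item 1 with $C_*\eta$ in place of $\eta$.

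\subsection{The auxiliary solitons}

Fix a compact neighborhood $\mathcal U$ of $\cK_1$ on which $(1-\ecc)/2\le|\alpha|\le3$ and $|\alpha\cdot\vec e_3|\le|\alpha|/10$. By a \emph{kick} $\mathsf i\in\R^3$ we mean the map $(\alpha,\beta)\mapsto(\alpha,\beta+\mathsf i)$.

\begin{Lemma}[Transfer by two kicks]\label{control}
There is $\tau>0$ such that, for $\eta$ small, there are continuous maps $\mathsf i_1,\mathsf i_2:\R^6\to\R^3$, bounded by $C_*\eta$, with the following property. If $\dist(\mathsf x,\cK_1)\le\eta$, then the kick $\mathsf i_1(\mathsf x)$, the flow of \eqref{kepler} during time $\tau$, and the kick $\mathsf i_2(\mathsf x)$ take $\mathsf x$ into $\cK_{1/(1+\eta)}$.
\end{Lemma}

\begin{proof}
The set $\cK_1$ is an embedded circle or torus, so the nearest point projection onto it is continuous nearby. Let the projection of $\mathsf x$ flow during time $\tau$, and rescale the result to a point $\mathsf x'\in\cK_{1/(1+\eta)}$. Then $\mathsf x'$ is within $C_*\eta$ of the image of $\mathsf x$ under the flow. For small fixed $\tau$, the matrix $\partial\alpha(\tau)/\partial\beta(0)=2\tau\,\mathrm{Id}+O(\tau^3)$ is invertible. The implicit function theorem gives $\mathsf i_1$ such that the position of $\mathsf x'$ is reached, and $\mathsf i_2$ corrects the velocity. We extend both maps by a cutoff.
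\end{proof}

Let $L_k=(1+\eta)^k$, and define $T_k$ by $L(T_k)=L_k$. For large $k$,
\begin{equation}\label{Tk}
k^{-2a-1}L_k\le\log T_k\le k^{-2a+1}L_k,\qquad T_{k+1}\ge T_k^{1+\eta/2}.
\end{equation}
Fix $\sigma\ge6$ with $(\sigma-3)(1+\eta/2)>\sigma$, and an integer $k_0$ with $(1+\eta/2)^{k_0}\ge\sigma+2$. We only consider $k\ge k_1$, where $k_1$ is chosen last. In particular, constants depending on $\eta$, $\ecc$, $\bar m_1$, $\bar m_2$ are at most $k$. The notation $k^{O(1)}$ means an absolute power of $k$, \emph{independent of $a$}, and $a$ is taken large compared with these powers. The notation $o(1)$ refers to $k\to\infty$, uniformly in the solutions considered.

The \emph{generation} $k$ consists of four solitons $j=(k,l)$, $1\le l\le4$, of mass $\bar m_j=k^{-4}$. Since $\|Q_m\|_{H^2}\lesssim\sqrt m$ for $m\le1$, the sum of their norms over all generations is at most $\eta$. Their speed, their distance of approach and the duration of an encounter are
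$$s_k=k^aL_k^{-1/2},\qquad d_k=k^{-a-4}L_k,\qquad\Delta_k=k^{-3a/2}L_k^{3/2}.$$
Thus $d_k\ll s_k\Delta_k\ll L_k$ and $k^{-4}/(s_kd_k)=L_k^{-1/2}$. They will pass near the first soliton at the times
$$t_{k,1}=-T_k,\quad t_{k,2}=t_{k,1}+2\Delta_k,\quad t_{k,3}=t_{k,1}+\tau L_k^{3/2},\quad t_{k,4}=t_{k,3}+2\Delta_k,$$
in the directions
$$\vec n_{k,l}=(\sin\vartheta,0,\cos\vartheta),\qquad\vartheta=\frac l4+\frac1k .$$

{\bf Targets.} A passing soliton can only produce a kick orthogonal to its direction. The planes $\vec n_{k,1}^\perp$ and $\vec n_{k,2}^\perp$ make a fixed angle, and both contain $\vec e_2$. We can therefore write $\mathsf i_1=\mathsf j_1+\mathsf j_2$ with $\mathsf j_l\perp\vec n_{k,l}$, continuously in $\mathsf x$. After adding a suitable multiple of $\eta\vec e_2$ to $\mathsf j_1$ and subtracting it from $\mathsf j_2$, we have $\eta\le|\mathsf j_l|\le C_*\eta$. We split $\mathsf i_2=\mathsf j_3+\mathsf j_4$ in the same way. For $j=(k,l)$ we put
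\begin{equation}\label{target}
\zeta_j(\mathsf x)=-\frac{d_k}{2\pi}\frac{\mathsf j_l(\mathsf x)}{|\mathsf j_l(\mathsf x)|^2}.
\end{equation}
This vector is orthogonal to $\vec n_j$, and its length is comparable to $d_k/\eta$.

\medskip
{\bf Stages.} The \emph{stage} $k$ is the time interval $I_k=[-2T_k,-2T_{k-1}]$. During it, the \emph{active} solitons are $1$, $2$ and those of generation at most $k+k_0$. We write $\mathsf x_k(t)=(\alpha(t)/L_k,\sqrt{L_k}\beta(t))$.

For $j$ of generation $k$ and $j'\ne j$ of generation $k'$, we define the deviation
$$z_j(t)=\alpha_j(t)-\alpha_1(t)-s_k(t-t_j)\vec n_j$$
and the reference distances, symmetric in their indices,
$$r_{12}=L(|t|),\qquad r_{1j}=r_{2j}=s_k|t-t_j|+d_k,\qquad r_{jj'}=\frac{r_{1j}+r_{1j'}}{\min(k,k')^2}.$$
With maxima taken over the active solitons, and a small constant $\kappa>0$, let
$$\Theta(t)=\kappa\max\Big(\max_{j\ne l}\frac{r_{jl}}{|\alpha_j-\alpha_l|},\ \max_{j\ne1}\frac{|\alpha_j-\alpha_1|}{r_{1j}}\Big).$$

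\begin{Lemma}\label{geometry}
One can choose $\kappa$, independent of $k_1$, such that the following holds. Let $t\in I_k$ and $\mathsf x_k(t)\in\mathcal U$. Assume that each active $j$, of generation $k'$, satisfies
$$|z_j(t)-\zeta_j|\le3k'^{-a/2}s_{k'}|t-t_j|$$
for some value $\zeta_j$ of the map \eqref{target}. Then $\Theta(t)\le\frac12$. Moreover $|\alpha_j-\alpha_2|\ge\kappa(L_k+s_k|t-t_j|)$ for $j$ of generation $k$.
\end{Lemma}

\begin{proof}
Since $\zeta_j\perp\vec n_j$, the distance $|\alpha_j-\alpha_1|$ is comparable to $r_{1j}$. Also $|\alpha|$ is comparable to $r_{12}$.

If two lines through the origin make an angle $\vartheta$, then points $x,x'$ on them satisfy $|x-x'|\ge\max(|x|,|x'|)\sin\vartheta$. For solitons $j,j'$ of generations $k'\le k''$, the angle between $\vec n_j$ and $\vec n_{j'}$ is at least $1/(2k'^2)$. Also
$$s_{k'}|t-t_j|+s_{k''}|t-t_{j'}|\ge s_{k''}\Delta_{k''}=k''^{\,a/2+4}d_{k''}.$$
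So $z_j$ and $z_{j'}$ are negligible compared with $r_{jj'}$, which gives the lower bound for $|\alpha_j-\alpha_{j'}|$.

For $j$ of generation $k$, the lines directed by $\vec n_j$ and $\alpha$ make an angle at least $\frac13$. This gives the last claim. For the other generations, $|\alpha_j-\alpha_1|\gg|\alpha|$.
\end{proof}

\subsection{Reduction to a finite dimensional system}

Fix $\bar k\ge k_1$ and keep only the generations $k_1,\dots,\bar k$. Let $\tin=-2T_{\bar k}$ and $\tf=-2T_{k_1-1}$. We denote by $R^{(k)}$ the approximate solution built on the solitons active in stage $k$, with
$$\mu=k^{-5},\qquad D=\kappa d_k/4 .$$
The constants of Sections \ref{sec2} and \ref{sec3} are then $k^{O(1)}$. By \eqref{Tk}, for $a$ large, $e^{-cD}$ is smaller than any fixed negative power of $T_k$.

Let $u$ be the solution of \eqref{hartree} with $u(\tin)=R^{(\bar k)}(q^0)$, where $q^0$ is as follows. The masses are $\bar m_j$ and the phases vanish. The pair is at a fixed point of $\cK_{L_{\bar k}}$, with $\alpha_1=0$ and $\bar m_1\beta_1+\bar m_2\beta_2=0$. A soliton $j$ of generation $k$ has $2\beta_j=s_k\vec n_j$, and its deviation $z_j^0$ is free in the ball
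\begin{equation}\label{box}
|z_j^0|\le2k^{-a/2}s_k|\tin-t_j| .
\end{equation}
Let $\mathcal B$ be the product of these balls. The mass and the energy of $u$, hence its $H^1$ norm, are bounded by $C_*$. Lemma \ref{geometry} gives $\Theta(\tin)\le\frac12$ for all $z^0\in\mathcal B$.

In stage $k$, we call \emph{near} the solitons $1$, $2$ and the four of generation $k$.

\begin{Lemma}\label{reduction}
As long as $t\le\tf$ and $\Theta<2$, the active solitons have parameters which are piecewise $C^1$ in $t$ and continuous in $(t,z^0)$, with the following properties. In stage $k$,
\begin{gather}
\Big\|u(t)-\sum_{j\ \rm active}g_jQ_{\bar m_j}\Big\|=o(1),\qquad|\dot\alpha_j-2\beta_j|\le|t|^{-3/2},\label{close}\\
\dot\beta_j=\sum_l{}'\ \frac{\bar m_l}{4\pi}\,\frac{\alpha_l-\alpha_j+o(|\alpha_l-\alpha_j|)}{|\alpha_l-\alpha_j|^3}+O(|t|^{-3/2}),\qquad|\beta_1|+|\beta_2|\le k^{O(1)}L_k^{-1/2}.\label{newton}
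\end{gather}
The sum is over the other near solitons if $j$ is near, and is empty otherwise. The constant in $O(|t|^{-3/2})$ is absolute. Finally, as long as a soliton $j$ of generation $k$ is active,
\begin{equation}\label{zdot}
|\dot z_j|\le k^{-a/2}s_k .
\end{equation}
\end{Lemma}

\begin{proof}
We also assume $|\beta_j|\le\frac12$, a bound which is improved in Step 3.

{\bf Step 1.} One stage. Let $\rho_k=T_{k+k_0}\ge T_k^{\sigma+2}$. Our induction hypothesis is that at $t_0=-2T_k$ there are parameters $q^0$ with
\begin{equation}\label{Hk}
\|u(t_0)-R^{(k)}(q^0)\|_{L^2(|x-\alpha_1^0|\le5\rho_k)}+\max_j|m_j^0-\bar m_j|\le T_k^{-\sigma}.
\end{equation}
It is trivial for $k=\bar k$. Translate so that $\alpha_1^0=0$. Since $\Theta\le2$, the active solitons start in the ball $|x|\le\rho_k/4$, and their mutual distances are at least $2D$.

Let $\psi,\tilde\psi$ be cutoffs at scale $\rho_k$. We take $\psi=1$ for $|x|\le2\rho_k$ and $\psi=0$ for $|x|\ge3\rho_k$. We take $\tilde\psi=1$ for $2\rho_k\le|x|\le4\rho_k$, with support in $\rho_k\le|x|\le5\rho_k$. The local conservation of mass gives $|\frac d{dt}\|\tilde\psi u\||\le C_*/\rho_k$. Hence $\|\tilde\psi u\|\le2T_k^{-\sigma}$ on $I_k$.

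The function $v=\psi u$ solves $\partial_tv=N(v)+f$ with
$$f=-J[\Delta,\psi]u-J\phi_{(1-\psi^2)|u|^2}v .$$
We split the source of the potential at $|x|=4\rho_k$ and use \eqref{hardy}. This gives
$$\|f\|\le C_*\big(\rho_k^{-1}+\|\tilde\psi u\|\big)\le C_*T_k^{-\sigma}.$$
Proposition \ref{uniform} applies on $I_k$ with $\delta=T_k^{2-\sigma}$. It yields
\begin{equation}\label{stage}
\|v-R^{(k)}(q)\|+|q(t_0)-q^0|+\max_j|m_j-\bar m_j|\le T_k^{3-\sigma},\qquad|\dot q-Y|\le T_k^{-3}.
\end{equation}

At the end of the stage, $v=u$ on the ball $|x-\alpha_1|\le5\rho_{k-1}$. Each soliton of generation $k+k_0$, if there is one, is at distance more than $10\rho_{k-1}$ from all the others. We discard these solitons. By Lemma \ref{discard}, the left hand side of \eqref{Hk} at rank $k-1$ is at most $T_k^{3-\sigma}+T_{k-1}^{-\sigma-1}$. By the choice of $\sigma$, this is at most $T_{k-1}^{-\sigma}$, and the induction continues.

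At the start of stage $k$ the parameters jump by at most $T_k^{-3}$. We make them continuous by spreading the jump linearly over the first unit of time of the stage. The quantities $\Theta$, $z_j$ and $\mathsf x_k$ refer to these continuous parameters. The modification is too small to affect any estimate below. Continuity in $z^0$ follows from that of the flow and from Proposition \ref{uniform}.

{\bf Step 2.} The equations. By \eqref{stage} and \eqref{P2}, the first estimate of \eqref{close} holds on the ball where $\psi=1$. This ball then carries the mass $\sum_{j\ \rm active}\bar m_j+o(1)$, which is the total mass of $u$ up to $o(1)$. So the estimate holds on $\R^3$.

If $j$ is active but not near, then $|t-t_j|\ge|t|/2$ on $I_k$. Since $\Theta\le2$ and $|t|$ exceeds any power of $L_k$, its distance to any other active soliton is at least $|t|^{9/10}$. The equations for $\dot\alpha_j$ and $\dot\beta_j$ now follow from \eqref{P4} and \eqref{stage}.

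{\bf Step 3.} The velocities. For $j$ of generation $k$ we have $\int_\R r_{1j}^{-2}dt=2k^4L_k^{-1/2}$. Hence
$$\int_{I_k}F\,dt\le k^{O(1)}L_k^{-1/2},$$
the integral being restricted to the times under consideration. In stage $k$ we have $|\cE-|\beta|^2|\le k/L_k$. By Lemma \ref{pair} and \eqref{stage}, the quantities $P$ and $(\cE+2k/L_k)^{1/2}$ vary by at most $k^{O(1)}L_k^{-1/2}$ during the stage. So do $\bar m_1\beta_1+\bar m_2\beta_2$ and $|\beta|$. Summing over the stages $\bar k,\dots,k$ gives the bound on $\beta_1,\beta_2$ in \eqref{newton}.

Let $j$ be of generation $k$. By the same integral, $\beta_j$ varies by at most $k^{O(1)}L_k^{-1/2}$ in stage $k$. In the other stages $|\dot\beta_j|\lesssim|t|^{-3/2}$. The soliton $j$ is active only in stages of index at least $k-k_0$. During all that time,
$$|\dot z_j|\le k^{O(1)}L_k^{-1/2}=k^{O(1)-a}s_k .$$
This gives \eqref{zdot} for $a$ large. It also shows that all the $\beta_j$ are small.
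\end{proof}

\subsection{The bootstrap argument}

\begin{Prop}\label{shoot}
There is $z^0\in\mathcal B$ such that $\Theta\le\frac12$ on $[\tin,\tf]$ and $\dist(\mathsf x_k(t),\cK_1)\le C_*\eta$ for all $t\in I_k$, $k_1\le k\le\bar k$.
\end{Prop}

\begin{proof}
{\bf Step 1.} Choice of $z^0$. For $z^0\in\mathcal B$, consider
$$t\mapsto\max_{[\tin,t]}\Theta+\frac{t-\tin}{4(\tf-\tin)} .$$
This function is strictly increasing in $t$, and at most $\frac12$ at $\tin$. It is continuous in $(t,z^0)$, because solitons only leave the active set. Let $t_*(z^0)$ be the time at which it equals $1$, and let $t_*=\tf$ if there is no such time. Then $t_*$ is continuous on $\mathcal B$, and Lemma \ref{reduction} applies on $[\tin,t_*]$.

For $j$ of generation $k$, let
$$\zeta_j^*=\zeta_j\big(\mathsf x_k(\min(t_*,\,t_{k,1}-\Delta_k))\big),\qquad\Xi_j(z^0)=\zeta_j^*+z_j^0-z_j(\min(t_*,t_j)).$$
The map $\Xi$ is continuous. By \eqref{zdot} and \eqref{target}, it sends $\mathcal B$ into itself. Let $z^0$ be a fixed point, given by Brouwer's theorem. Then $z_j(\min(t_*,t_j))=\zeta_j^*$. By \eqref{zdot} again, for all $t\le t_*$ at which $j$ is active,
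\begin{equation}\label{aim}
\big|\alpha_j(t)-\alpha_1(t)-s_k(t-t_j)\vec n_j-\zeta_j^*\big|\le k^{-a/2}s_k|t-t_j| .
\end{equation}

We now work on the largest interval $[\tin,t']\subset[\tin,t_*]$ on which $\mathsf x_k(t)\in\mathcal U$ for $t\in I_k$. There Lemma \ref{geometry} applies. Call \emph{transfer} $k$ the interval $[t_{k,1}-\Delta_k,\,t_{k,4}+\Delta_k]$. The assertions of the next two steps are understood up to the time $t'$.

{\bf Step 2.} A transfer. Assume that $\dist(\mathsf x_k,\cK_1)\le\eta$ at the start of transfer $k$, and let $j=(k,l)$. By \eqref{aim}, the term of $\dot\beta_1$ due to $j$ equals, with a relative error $o(1)$,
$$\frac{k^{-4}}{4\pi}\,\frac{s_k(t-t_j)\vec n_j+\zeta_j^*}{\big(s_k^2(t-t_j)^2+|\zeta_j^*|^2\big)^{3/2}} .$$
By \eqref{target}, the integral of this expression over $\R$ is
$$\frac{k^{-4}\zeta_j^*}{2\pi s_k|\zeta_j^*|^2}=-L_k^{-1/2}\mathsf j_l .$$
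The integral of its norm is at most $C_*\eta L_k^{-1/2}$. The part $|t-t_j|\ge\Delta_k$ contributes $o(L_k^{-1/2})$, because $d_k\ll s_k\Delta_k$. By the last claim of Lemma \ref{geometry}, the total effect of $j$ on $\beta_2$ during the transfer is $o(L_k^{-1/2})$.

In the time variable $t/L_k^{3/2}$, the transfer has length $\tau+o(1)$ and each encounter has length $o(1)$. The state $\mathsf x_k$ solves \eqref{kepler} with the four forces above, up to an error whose integral is $o(1)$. Since $\beta=\beta_2-\beta_1$, the first two encounters amount to the kick $\mathsf j_1+\mathsf j_2=\mathsf i_1$, and the last two to the kick $\mathsf i_2$. By Gronwall's lemma, $\mathsf x_k$ stays within $C_*\eta$ of $\cK_1$. By Lemma \ref{control}, it ends within $o(1)$ of $\cK_{1/(1+\eta)}$. In other words,
\begin{equation}\label{reset}
\dist(\mathsf x_{k-1},\cK_1)=o(1)\quad\text{at the end of transfer }k .
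\end{equation}
This bound is uniform in the initial error, provided the latter is at most $\eta$. So errors do not accumulate from one generation to the next.

{\bf Step 3.} Between transfers. Consider the interval from the end of transfer $k+1$ to the start of transfer $k$. (It starts at $\tin$ if $k=\bar k$, and stops at $\tf$ if $k=k_1-1$.) On it, every soliton of generation $k$ or $k+1$ is outside its encounter. Since
$$\int_{|t-t_j|\ge\Delta_k}r_{1j}^{-2}\,dt\le\frac2{s_k^2\Delta_k}=2k^{-a/2}L_k^{-1/2}$$
for $j$ of generation $k$, the integral of $F$ over the interval is at most $k^{O(1)-a/2}L_k^{-1/2}$.

We apply Lemma \ref{pair} and \eqref{stage} in the (at most two) stages which meet the interval. For $a$ large, $L_kE$ and $L_k^{-1/2}\alpha\times\beta$ vary by $o(1)$. Now $\cK_1$ is a level set of $(E,\alpha\times\beta)$, and this map is proper near that level. By \eqref{reset}, $\dist(\mathsf x_k,\cK_1)=o(1)\le\eta$ on the whole interval. This is the assumption of Step 2 for the next transfer.

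{\bf Step 4.} Conclusion. By induction, $\dist(\mathsf x_k,\cK_1)\le C_*\eta$ on $I_k\cap[\tin,t']$ for all $k$. For small $\eta$ the state stays in the interior of $\mathcal U$, so $t'=t_*$. By Lemma \ref{geometry}, $\Theta\le\frac12$ on $[\tin,t_*]$. The function defining $t_*$ is thus at most $\frac34$, and $t_*=\tf$.
\end{proof}

\subsection{A compactness argument}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $u_{\bar k}$ be the solution given by Proposition \ref{shoot}, translated so that $\alpha_1(\tf)=0$. On each stage its parameters are Lipschitz and bounded (the phases modulo $2\pi$), uniformly in $\bar k$. Along a subsequence they converge locally uniformly as $\bar k\to\infty$. Once a soliton is discarded, we extend its parameters by constants.

By \eqref{close}, at time $-2T_k$ all the mass of $u_{\bar k}$ except $o(1)$ lies in a ball independent of $\bar k\ge k$. The mass flux through a cutoff at scale $\rho$ is at most $C_*/\rho$ per unit time. Hence $(u_{\bar k}(\tf))$ is tight in $L^2$. Since it is bounded in $H^1$, a subsequence converges in $L^2$ to some $u(\tf)\in H^1$. By \eqref{hardy} and Gronwall's lemma, the flow is $L^2$-continuous on bounded sets of $H^1$. So $u_{\bar k}(t)\to u(t)$ in $L^2$ for all $t\le\tf$, where $u$ is the corresponding solution.

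Let $\Sigma(t)=\sum_jg_j(t)Q_{\bar m_j}$. The series converges absolutely in $H^2$, uniformly in $t$. By \eqref{close}, $\|u(t)-\Sigma(t)\|\to0$ as $t\to-\infty$.

Item 1 follows from Proposition \ref{shoot}, since $L(|t|)/L_k=1+O(\eta)$ on $I_k$. Item 2 follows from \eqref{close} and \eqref{newton}, with the exceptional set $\bigcup_k\{|t+T_k|\le L_k^2\}$. By \eqref{newton} and the choice of $q^0$, as $t\to-\infty$ we have $\beta_1,\beta_2\to0$, and $2\beta_j\to s_k\vec n_j$ for $j$ of generation $k$. This gives item 3.

All the mutual distances tend to infinity. Therefore $\cH(\Sigma(t))$ as $t\to-\infty$, and $\cH(u_{\bar k})$ as $\bar k\to\infty$, have the same limit
$$\cH_\infty=\sum_j\big(\cH(Q_{\bar m_j})+\bar m_j|\beta_j(-\infty)|^2\big).$$
By lower semicontinuity, $\cH(u)\le\cH_\infty$. The expansion \eqref{expand}, with $\Sigma$ in place of $R$, gives $\|\nabla(u-\Sigma)\|\to0$. This proves \eqref{pure}.
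\end{proof}

\appendix
\section{Proof of Lemma \ref{invariant}}

For an operator $T$ on $\mathfrak h$, let $T_\pm=\frac12(T\mp JTJ)$ be its parts commuting and anticommuting with $J$. Then $\cL=h+B_-$, with $h=-\Delta+\diag(U_j)+B_+$. We look for $A$ in the form
$$A=(1+K)(1-K)^{-1},$$
where $K$ is symmetric, anticommutes with $J$, and has norm less than $1$. The operator $M=(1-K)\cL(1-K)$ satisfies
\begin{equation}\label{Mpm}
M_+=h+KhK-KB_--B_-K,\qquad M_-=B_-+KB_-K-hK-Kh .
\end{equation}

We shall use the following remark twice.

\smallskip
\noindent(R) \emph{If $\|K\|\le1-c$, $K$ preserves $H^2$ and $\|\Delta K+K\Delta\|\le C$, then $K$ and $(1-K)^{-1}$ are bounded by $C$ on $H^2$ and on $H^1$.}
\smallskip

\noindent Indeed, by induction, $\Delta K^l-(-K)^l\Delta$ has norm at most $Cl(1-c)^{l-1}$. We sum over $l$ and interpolate.

\medskip
{\bf Step 1.} The stationary problem. Let $\cL^0=h^0+B_-^0$ be obtained from $\cL$ by replacing $W_j$, $U_j$, $Z_e$ with $Q_j$, $\omega(\bar m_j)+\phi_{Q_j^2}$, $Z_e^0$, and by dropping the $\Phi_{jl}$ with $j\ne l$. In real and imaginary parts, $\cL^0=\diag(\ell_+,\ell_-)$. On each soliton, $\ell_\pm$ is $L_\pm$ plus $\lambda$ times a sum of nonnegative rank one operators, in the directions listed in \eqref{coer}. So we can fix $\lambda\le C$ such that
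$$c(1-\Delta)\le\ell_\pm\le C(1-\Delta).$$

Let $\Lambda$ be the self-adjoint operator associated with the closed form $\|\ell_+^{1/2}\ell_-^{1/2}f\|^2$ on $H^2$. Then $c\,\ell_-^2\le\Lambda\le C\ell_-^2$. The square root is operator monotone, so
$$\Gamma=\ell_-^{-1/2}\Lambda^{1/2}\ell_-^{-1/2}\qquad\text{satisfies}\qquad c\le\Gamma\le C .$$
By its definition, $\Gamma$ is a bijection of $H^1$, and $(\ell_-\Gamma f,\Gamma f)=(\ell_+f,f)$. Hence $\Gamma$ preserves $H^2$, and $\Gamma\ell_-\Gamma=\ell_+$ there. On $H^2$ we thus have
$$\ell_-(1+\Gamma)=(1+\Gamma^{-1})\ell_-+\Gamma^{-1}(\ell_+-\ell_-).$$
The last term is compact from $H^2$ to $L^2$. So $1+\Gamma$ is Fredholm of index zero on $H^2$. Being injective, it is invertible on $H^2$.

Put $K_1=(\Gamma-1)(\Gamma+1)^{-1}$ and $K^0=\diag(K_1,-K_1)$. This operator is symmetric, anticommutes with $J$, preserves $H^2$ and has norm at most $1-c$. The two diagonal entries of $M^0=(1-K^0)\cL^0(1-K^0)$ are both equal to $4(1+\Gamma)^{-1}\ell_+(1+\Gamma)^{-1}$. Hence $M_-^0=0$. With $H=h^0-B_-^0K^0$, this reads
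\begin{equation}\label{ric0}
h^0K^0+K^0H=B_-^0 .
\end{equation}
In particular (R) applies to $K^0$.

\medskip
{\bf Step 2.} Weighted estimates. From \eqref{Mpm} and \eqref{ric0} we get $(1-(K^0)^2)H=M^0_+=M^0$. By (R), $(M^0f,f)\ge c\|f\|_{H^1}^2$. Thus $f(s)=e^{-sH}f_0$ satisfies
\begin{equation}\label{lyap}
\frac d{ds}\big((1-(K^0)^2)f,f\big)\le-c\|f\|_{H^1}^2,
\end{equation}
and $\|e^{-sH}\|\le Ce^{-cs}$. By \eqref{ric0},
$$K^0=\int_0^\infty e^{-sh^0}B_-^0e^{-sH}\,ds .$$

Let $\Omega_0=e^{\nu_0\langle y\rangle}$. Conjugation by $\Omega_0$ changes $h^0\ge c(1-\Delta)$ by an operator of norm $O(\nu_0)$ from $H^1$ to $L^2$. For a small $\nu_0\ge c$, we therefore have $\|\Omega_0e^{-sh^0}\Omega_0^{-1}\|\le e^{-cs}$ and $\|\Omega_0B_-^0\|\le C$. It follows that $\|\Omega_0K^0\|\le C$. By symmetry $\|K^0\Omega_0\|\le C$, and by the three lines theorem $\|\Omega_0^{1/2}K^0\Omega_0^{1/2}\|\le C$.

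For $\nu\le\nu_0/4$ we deduce that $\|K^0\|_\Omega\le C$, and that $\Omega^{-1}H\Omega-H$ has norm $O(\nu)$ from $H^1$ to $L^2$. For small $\nu$, \eqref{lyap} then persists for the conjugated semigroup, and $\|\Omega^{-1}e^{-sH}\Omega\|\le Ce^{-cs}$.

Let $\mathcal Y$ be the complexified space of symmetric operators which anticommute with $J$, with the norm $\|\cdot\|_\Omega$. Since $H$ commutes with $J$, the weak integral
$$\mathcal ST=\int_0^\infty e^{-sH^{\mathsf T}}Te^{-sH}\,ds$$
defines a map of norm at most $C$ on $\mathcal Y$. It satisfies $H^{\mathsf T}(\mathcal ST)+(\mathcal ST)H=T$ in the sense of forms on $H^2$. In particular $\mathcal ST$ preserves $H^2$.

\medskip
{\bf Step 3.} The Riccati equation. We want to solve $M_-+JXK=0$. With $K=K^0+\tilde K$, this equation becomes
$$H^{\mathsf T}\tilde K+\tilde KH=\mathcal F(p,\tilde K)+JX\tilde K,$$
where
$$\mathcal F=(B_--B_-^0)+K(B_--B_-^0)K+\tilde KB_-^0\tilde K-(h-h^0)K-K(h-h^0).$$
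Both $\mathcal F$ and $JX\tilde K$ take values in $\mathcal Y$.

On $\cP_{1/2}$, by \eqref{P2} and \eqref{tangent}, we have $\|B-B^0\|_\Omega\le C/D$, and the potential part of $h-h^0$ is $O(1/D)$ in $L^\infty$. The norm $\|\cdot\|_\Omega$ is submultiplicative, and potentials commute with $\Omega$. Hence $\mathcal F(p,0)=O(1/D)$, and $\mathcal F(p,\cdot)$ has Lipschitz constant $O(D^{-1/2})$ on the ball of radius $D^{-1/2}$.

By \eqref{cauchy}, Lemma \ref{iter}(i) applies to $\cT\tilde K=\mathcal S(\mathcal F(p,\tilde K)+JX\tilde K)$, with $s_0=\frac12$. Let $\tilde K'$ be the iterate it provides, and take $\tilde K=\cT\tilde K'$. Then $\tilde K=O(1/D)$ preserves $H^2$, and $\tilde K-\tilde K'=O(e^{-cD})$ on $\cP_{3/8}$. Using \eqref{cauchy} once more, we obtain on $\cP_{1/4}$
\begin{equation}\label{ric}
\|M_-+JXK\|_\Omega\le e^{-cD},\qquad\|K\|_\Omega+\|\partial_pK\|_\Omega\le C .
\end{equation}

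\medskip
{\bf Step 4.} Conclusion. For real $p$, $K$ is real and $\|K\|\le1-c$. So $A\ge c$. By \eqref{ric} and (R), $A$ is bounded on $H^1$ and $H^2$. The weighted bounds follow from
$$A-1=2K+2K(1-K)^{-1}K .$$
Let $\vec f=(1-K)\vec g\in H^2$. Since $A=2(1-K)^{-1}-1$, we have $((XA)\vec f,\vec f)=2((XK)\vec g,\vec g)$. Since $(1+K)J=J(1-K)$ and $JM_+$ is antisymmetric,
$$(J\cL\vec f,A\vec f)=(J\cL(1-K)\vec g,(1+K)\vec g)=(JM\vec g,\vec g)=(JM_-\vec g,\vec g).$$
The expression in \eqref{inv} is therefore $-2(J(M_-+JXK)\vec g,\vec g)$. It is bounded by \eqref{ric}, and the estimate extends to $H^1$ by density.\qed

\end{document}
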